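# Optimal harmonic chain energy harvesters driven by colored noise: exact power–efficiency front and an $N^{-6}$ law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best performance that a passive linear energy harvester can achieve when its input mass and friction are given. For Ornstein–Uhlenbeck noise, the complete front of optimal power and efficiency is obtained explicitly at every correlation time. Each point of the front is approached by graded harmonic chains with one piezoelectric transducer at the end. The best chain of $N$ masses misses it by an amount of exact order $N^{-6}$. The same law governs the maximum power for generic smooth spectra. For an arbitrary spectrum, such chains match any passive linear harvester to any desired accuracy. All results are derived analytically.

## I. Introduction

Ambient vibrations are an attractive power source for small autonomous devices [1]. They are usually random and broadband, and are therefore poorly matched to a narrow resonance. This has motivated both nonlinear harvesters [2] and the search for limits valid for whole classes of devices. Such limits are known for white noise [3,4], for ideally controlled nonlinear harvesters [5], and for active causal loads [6]. Requiring the load to be passive leads to an infinite-dimensional convex problem, which has been treated by numerical truncation [7].

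For colored noise, work has largely proceeded one architecture at a time. Méndez, Campos and Horsthemke solved the single linear oscillator [8], and rings of oscillators were simulated in Ref. [9]. Romero-Bastida and López found, through simulations and a low-frequency approximation, that a uniform free harmonic chain outperforms a pinned oscillator in both power and efficiency [10]. Chains were later analyzed as cascaded two-ports [11]. Song, Bonnin, Traversa and Bonani optimized chains with nonlinear springs by gradient ascent under low-pass noise [12], and the same group has also used swarm algorithms [13]. Numerical optimization gives good designs, but it does not certify how far they are from the best possible one, or whether another architecture would do better.

In this paper we answer both questions for passive linear devices. We find the exact power–efficiency front under Ornstein–Uhlenbeck (OU) noise and the sharp rate at which chains approach it. We also show that no other passive linear architecture improves on long chains.

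We use the Bode–Fano sum rule [14], Cauer–Darlington ladder synthesis [15], and the approximation theorems of Remez [16] and Jackson [17]. Optimizing a spectral average under a Bode–Fano constraint, often called water-filling, is known in detection and communication theory [18]. Our bound on power alone is an application of that idea. To our knowledge, the explicit front, the $N^{-6}$ law, and the joint optimality of chains in power and efficiency are new.

Section II defines the models. Section III states and derives the results, and Sec. IV discusses their scope.

## II. Model and methodology

### A. General passive linear harvester

A mass $m$ with velocity $v$ and friction coefficient $\gamma>0$ obeys

$$m\dot v+\gamma v+u=\xi ,\tag{1}$$

where $u$ is the reaction of the rest of the device. The stationary noise has zero mean and correlation

$$\langle\xi(t)\xi(0)\rangle=\sigma^2\int_0^\infty S(\omega)\cos\omega t\,d\omega ,\qquad \int_0^\infty S\,d\omega=1 .$$

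For OU noise the correlation is $\sigma^2e^{-|t|/\tau_c}$. We then take $\tau_c$ as the unit of time, so that $S=2/[\pi(1+\omega^2)]$. We put $\beta=\gamma/m$, which is $\gamma\tau_c/m$ in the original units. Integrals without limits are over $0<\omega<\infty$.

The harvester is *passive and linear* if, in Laplace variables, $\hat u=Z(s)\hat v$ with $Z$ rational and positive real. This means that $Z$ has real coefficients and is analytic with $\operatorname{Re}Z\ge0$ for $\operatorname{Re}s>0$. The class contains every finite network of masses, springs, dampers, inerters, transducers and passive circuit elements.

The noise supplies the power $W=\langle\xi v\rangle$, and the electrical power satisfies $P\le\langle uv\rangle=W-\gamma\langle v^2\rangle$. As in Refs. [8,10], the efficiency is $\eta=P/W$. We use the normalized powers $p=4\gamma P/\sigma^2$ and $w=4\gamma W/\sigma^2$.

Define the reflection coefficient and the transmission by

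$$\rho(s)=1-\frac{2\gamma}{ms+\gamma+Z(s)},\qquad T(\omega)=1-|\rho(i\omega)|^2 .\tag{2}$$

Since $\hat v=(1-\rho)\hat\xi/2\gamma$, we have

$$p\le\int TS,\qquad w=2\int(1-\operatorname{Re}\rho)\,S .\tag{3}$$

The first relation is an equality if the friction $\gamma$ and the load are the only losses. For OU noise $S$ is a Poisson kernel, and $w=2[1-\rho(1)]$.

We call a function *admissible* if it is analytic and bounded by one for $\operatorname{Re}s>0$, real for $s>0$, and analytic at infinity with

$$\rho(s)=1-2\beta'/s+O(s^{-2}),\qquad \beta'\le\beta .\tag{4}$$

Every reflection coefficient (2) is admissible, because $Z=m's+O(1)$ at infinity with $m'\ge0$.

For an integrable $L\ge0$ we also need the outer function

$$\mathcal O_L(s)=\exp\Big[-\frac{s}{\pi}\int\frac{L(\omega)\,d\omega}{s^2+\omega^2}\Big].\tag{5}$$

It has no zeros for $\operatorname{Re}s>0$ and satisfies $|\mathcal O_L(i\omega)|^2=e^{-L}$. As $s\to+\infty$, $s(1-\mathcal O_L)\to\pi^{-1}\int L$. Thus $\beta'=\beta$ corresponds to the Bode–Fano sum rule

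$$\int L=2\pi\beta .\tag{6}$$

### B. Proposed model: Graded harmonic chain

We keep the architecture of Ref. [10] but allow unequal masses and springs:

$$\begin{aligned}
m_j\ddot q_j&=k_j(q_{j+1}-q_j)-k_{j-1}(q_j-q_{j-1})+\delta_{j1}(\xi-\gamma\dot q_1)-\delta_{jN}k_vV,\\
\mathcal C\dot V&=k_v\dot q_N-V/R_L .
\end{aligned}\tag{7}$$

Here $k_0=k_N=0$, $P=\langle V^2\rangle/R_L$, and $\tau_p=R_L\mathcal C$ is the charging time. The values $m_1=m$ and $\gamma$ are fixed. All remaining constants are positive design variables. The impedance of the chain is the continued fraction

$$ms+Z=d_1s+\cfrac{1}{d_2s+\cfrac{1}{\ddots+\cfrac{1}{d_{2N}s+d_{2N+1}}}}\,,\tag{8}$$

with $d_{2j-1}=m_j$, $d_{2j}=1/k_j$ for $j<N$, $d_{2N}=\mathcal C/k_v^2$, and $d_{2N+1}=1/(k_v^2R_L)$.

We design chains by the following form of classical ladder synthesis [15].

**Synthesis rule.** *Let $F$ and $H$ be real polynomials of degree $2N$, with all zeros of $H$ in $\operatorname{Re}s<0$. Suppose that $|H(i\omega)|^2-|F(i\omega)|^2=1$ and $F/H=1-2\beta/s+O(s^{-2})$. Then $F/H$ is the reflection coefficient of a chain (7) with $m_1=m$.*

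To see this, note that $|F/H|<1$ for $\operatorname{Re}s>0$, so $\gamma(H+F)/(H-F)$ is positive real. It has the form $A_0/A_1$, where $\deg A_0>\deg A_1$ and $\operatorname{Re}(A_0\overline{A_1})$ is a positive constant on the imaginary axis.

A pole at infinity of a positive real function is simple and has a positive coefficient. Removing it leaves a positive real function. Hence $A_0/A_1=d_1s+A_2/A_1$ with $d_1>0$, and $\operatorname{Re}(A_2\overline{A_1})$ is the same constant. If $\deg A_1\ge1$, this forces $\deg A_2<\deg A_1$, so the step can be repeated on $A_1/A_2$. After $2N$ steps a positive constant remains. We obtain Eq. (8) with all $d_j>0$ and $d_1=\gamma/\beta=m$.

Every polynomial in $\omega^2$ that is positive for real $\omega$ equals $|H(i\omega)|^2$ for a real polynomial $H$ with positive leading coefficient and zeros in $\operatorname{Re}s<0$. We call $H$ its stable factor.

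In particular, let $T=1/Q(\omega^2)$, where $Q$ has degree $2N$ and $Q>1$ on $[0,\infty)$. Suppose that $L=-\ln(1-T)$ obeys Eq. (6). Taking $H$ and $F$ to be the stable factors of $Q$ and $Q-1$ gives an $N$-mass chain with $\rho=\mathcal O_L$.

## III. Results

### A. Optimal performance

Consider OU noise. For each $b\ge1$, let $a>0$ be the unique solution of

$$a-b\arctan(a/b)=\pi\beta ,\tag{9}$$

and define

$$p_*=\frac2\pi\,\frac{(1+a^2)\arctan a-a}{a^2+b^2},\qquad
r=\exp\Big[-\frac2\pi\int_0^a\frac{\omega\arctan\omega}{\omega^2+b^2}\,d\omega\Big],\tag{10}$$

together with $w_*=2(1-r)$ and $\eta_*=p_*/w_*$.

**Result 1 (the front).** *Every passive linear harvester with $\eta\ge\eta_*(b)$ has $p<p_*(b)$. For $b=1$ this holds with no condition on $\eta$. As $b$ runs from $1$ to $\infty$, $p_*$ decreases and $\eta_*$ increases continuously to $1$. Every point $(p_*,\eta_*)$ is a limit of the performances of chains (7).*

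Setting $b=1$ and $a=\tan\phi$, with $0<\phi<\pi/2$, gives the supremum of the power:

$$P_{\max}=\frac{\sigma^2}{4\gamma}\,p_{\max}(\beta),\qquad p_{\max}=\frac{2\phi-\sin2\phi}{\pi},\qquad \tan\phi-\phi=\pi\beta .\tag{11}$$

For $\beta\to0$ we have $p_{\max}\sim4\beta$, which recovers the white-noise input power $\sigma^2\tau_c/m$. For $\beta\to\infty$ we have $1-p_{\max}\sim4/(\pi^2\beta)$.

We measure the shortfall of a device from a point of the front by the gap

$$G=p_*-p+\chi\,(w-w_*),\qquad \chi=\frac{b^2-1}{(a^2+b^2)\,r}.\tag{12}$$

At maximum power $\chi=0$, and $G$ is simply the missing power. We show below that $G$ is always positive, and that for chains $G\to0$ implies $(p,\eta)\to(p_*,\eta_*)$.

The maximum-power problem can also be treated for any continuous positive spectrum that vanishes at infinity. There we define $\kappa>0$, $p_*$ and $G$ by

$$\int[\ln(S/\kappa)]_+=2\pi\beta,\qquad p_*=\int(S-\kappa)_+,\qquad G=p_*-p,\tag{13}$$

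where $(\cdot)_+$ denotes the positive part. We call such a spectrum *regular* if it is a smooth function of $\omega^2\in[0,\infty)$, $S(0)\ne\kappa$, and $S'\ne0$ wherever $S=\kappa$.

**Result 2 (the $N^{-6}$ law).** *Fix any point of the OU front, or any regular spectrum. Let $G_N$ be the infimum of $G$ over all chains (7) with $N$ masses. There are constants $c,C>0$ such that, for all sufficiently large $N$,*

$$c\,N^{-6}\le G_N\le C\,N^{-6}.\tag{14}$$

*The lower bound remains valid if on-site springs are added to the masses.*

**Result 3 (chains are universal).** *Let $S$ be any spectral density. Given a passive linear harvester with powers $p_0>0$ and $w_0$, and given $\epsilon>0$, there is a chain (7) with the same $m$ and $\gamma$ for which $p>p_0-\epsilon$ and $|w-w_0|<\epsilon$.*

Below, $c$ and $C$ denote positive constants independent of $N$, whose values may change from line to line.

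### B. The power–efficiency bound

Both problems are handled by one auxiliary function,

$$\ell(\omega)=\alpha+\kappa/S(\omega).$$

For a general spectrum we take $\alpha=0$ and $\kappa$ from Eq. (13). For OU noise we take

$$\alpha=\frac{b^2-1}{a^2+b^2},\qquad \kappa=\frac{2}{\pi(a^2+b^2)},\qquad\text{so that}\qquad \ell=\frac{\omega^2+b^2}{a^2+b^2}.$$

The candidate optimum is

$$T_*=(1-\ell)_+,\qquad L_*=-\ln(1-T_*),\qquad \rho_*=\mathcal O_{L_*}.$$

We call the set $\{\ell<1\}$ the band. For OU noise, $T_*$ is the truncated parabola $(a^2-\omega^2)_+/(a^2+b^2)$. Integration by parts then gives $\int L_*=2[a-b\arctan(a/b)]$ and $\rho_*(1)=r$.

In both problems $L_*$ satisfies Eq. (6), and $\int T_*S=p_*$. Since $L_*$ is bounded with compact support, $\rho_*$ is admissible and bounded away from zero.

Let $\rho$ be any admissible function and put $h=\rho/\rho_*-1$. This function is bounded and analytic for $\operatorname{Re}s>0$. For real $s>0$, Poisson's formula reads

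$$h(s)=\frac2\pi\int\frac{s\,\operatorname{Re}h(i\omega)}{s^2+\omega^2}\,d\omega .$$

At infinity $h=2(\beta-\beta')/s+O(s^{-2})$, so $\operatorname{Re}h(i\omega)$ is integrable. Multiplying by $s$ and letting $s\to\infty$ gives

$$\int\operatorname{Re}h=\pi(\beta-\beta')\ge0 .\tag{15}$$

For OU noise the same formula at $s=1$ gives

$$\int S\operatorname{Re}h=h(1)=-\frac{w-w_*}{2r}.\tag{16}$$

On the imaginary axis,

$$|\rho|^2-|\rho_*|^2=|\rho-\rho_*|^2+2|\rho_*|^2\operatorname{Re}h\ \ge\ |\rho-\rho_*|^2+2\ell\operatorname{Re}h .$$

Indeed, $|\rho_*|^2=\ell$ in the band. Outside it, $|\rho_*|^2=1\le\ell$ and $\operatorname{Re}h\le|\rho|-1\le0$.

We multiply by $S$ and integrate, using $\ell S=\alpha S+\kappa$ and Eqs. (3), (15) and (16). Equation (16) is needed only when $\alpha\ne0$. Since $\chi=\alpha/r$, the outcome is

$$G\ \ge\ \int|\rho-\rho_*|^2S\ \ge\ \frac14\int(T-T_*)^2S .\tag{17}$$

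A rational $T$ cannot equal $T_*$, so $G>0$ for every device. For $\chi=0$ this is the bound on the power.

Next apply Eq. (17) to the admissible function $\rho\equiv1$, for which $p=w=0$. This gives $p_*-\chi w_*>0$, that is, $0\le\chi<\eta_*$. If a device has $\eta\ge\eta_*$, then $w\le p/\eta_*$, and hence

$$0<G\le(1-\chi/\eta_*)(p_*-p).\tag{18}$$

This proves the inequality in Result 1.

The same argument gives $G$ a direct meaning. If a device has gap $G$ and efficiency $\eta>\chi$, no passive linear harvester of at least equal efficiency exceeds its normalized power by more than $G/(1-\chi/\eta)$.

It remains to describe the curve. We have $w_*-p_*=\int|1-\rho_*|^2S>0$, so $\eta_*<1$. Also,

$$w_*\le-2\ln r=\int L_*S\le\frac{p_*}{1-T_*(0)} .$$

Equation (9) shows that $a/b\to0$ as $b\to\infty$. Therefore $T_*(0)\to0$ and $\eta_*\to1$.

Equation (18) also applies to the function $\rho_*$ belonging to any $b'\ne b$. It shows that $\eta_*(b')\ge\eta_*(b)$ implies $p_*(b')<p_*(b)$. The continuous function $\eta_*$ is therefore injective. Since it tends to its supremum, it is increasing, and $p_*$ is decreasing.

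For chains, both relations in Eq. (3) are equalities. By Eq. (17), $G\to0$ then implies $(p,w)\to(p_*,w_*)$. The last statement of Result 1 thus follows from the construction below.

### C. Chains with gap of order $N^{-6}$

Write $z=\omega^2$. Under the hypotheses of Result 2, $1-\ell$ has finitely many zeros on $z\ge0$, all simple and positive. We can therefore factor

$$1-\ell=x(z)\,g(z),$$

where $g$ is smooth and positive, and $x$ is a polynomial with $\max_{z\ge0}x=1$. For OU noise, $x=1-z/a^2$ and $g$ is constant. A chain needs $1/T$ to be a polynomial, so the task is to approximate $x_+$ by the reciprocal of a polynomial.

*The approximant.* For $n\ge3$ let $x_j=\sin^2(j\pi/n)$, and consider the normalized Fejér kernel

$$J(x)=\prod_{j=1}^{n-1}\Big(1-\frac{x}{x_j}\Big),\qquad J(\sin^2\theta)=\frac{\sin^2n\theta}{n^2\sin^2\theta}.$$

We define

$$f_n(x)=\frac{x}{1-J(x)^2}.\tag{19}$$

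Since $J(0)=1$, the reciprocal $1/f_n$ is a polynomial of degree $2n-3$. Put $y=n^2|x|/\pi^2$ and note that $4/n^2\le x_1=x_{n-1}\le\pi^2/n^2$. There are three ranges:

- For $0\le x\le x_1$, the product gives $0\le J\le1-x/x_1\le(1+y)^{-1}$.
- For $x_1\le x\le1$, the trigonometric form gives $0\le J\le1/(\pi^2y)\le(1+y)^{-1}$.
- For $x<0$, the factors $j=1$ and $j=n-1$ give $J\ge(1+y)^2$.

It follows that $1/f_n>0$ on $x\le1$, and that

$$0\le f_n-x\le\frac{\pi^2}{n^2(2+y)}\quad(0\le x\le1),\qquad
0<f_n\le\frac{\pi^2}{n^2(1+y)^3}\quad(x<0).\tag{20}$$

Next choose an interval $[0,z_1]$ containing the band, and let $B_0$ be half the minimum of $1/g$ on it. Jackson's theorem [17] states that a smooth function on a compact interval has polynomial approximants of degree at most $n$ with uniform error $O(n^{-j})$ for every $j$. Let $U_n$ be such an approximant of $(1/g-B_0)^{1/2}$, and put $B=B_0+U_n^2$. Then $B\ge B_0$ everywhere and $|1/B-g|\le Cn^{-3}$ on the band. For OU noise one can simply take $B=1/g$.

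Our trial transmission is $\widetilde T=f_n(x(z))/B(z)$. We measure its error by

$$E[T]=\int(T-T_*)^2+\int_{x<0}\min(1,|x|)\,T\,d\omega .$$

By Eq. (20), the total integrand for $\widetilde T$ is at most $Cn^{-4}(1+n^2|x|)^{-2}$, plus $Cn^{-6}$ on the band. Moreover, $|x|$ is at least a constant times the distance from $\omega$ to the nearest band edge. Integration gives

$$E[\widetilde T]\le Cn^{-6},\qquad \sup\widetilde T\le\max T_*+Cn^{-2}.\tag{21}$$

Take $n=\lfloor N/(1+\deg x)\rfloor$, so that $1/\widetilde T$ has degree less than $2N$ in $z$. Adding a sufficiently small positive multiple of $z^{2N}$ to $1/\widetilde T$ makes its degree exactly $2N$. By dominated convergence, this preserves Eq. (21).

*The sum rule.* We have $\int|\widetilde T-T_*|\le CN^{-3}$. This follows from the Cauchy–Schwarz inequality on the bounded set $\{x\ge-1\}$, and from the second term of $E$ on its complement. Since $\max T_*<1$, the function

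$$I(\lambda)=-\int\ln(1-\lambda\widetilde T)$$

is defined in a fixed neighborhood of $\lambda=1$ for large $N$. It satisfies $I(1)=2\pi\beta+O(N^{-3})$ and $I'(\lambda)\ge\int\widetilde T\ge c$. Hence $I(\lambda)=2\pi\beta$ for some $\lambda=1+O(N^{-3})$.

Put $T=\lambda\widetilde T$. Then $E[T]\le CN^{-6}$, and $T$ stays bounded away from one. By Sec. II B, $T$ is the transmission of an $N$-mass chain with $\rho=\mathcal O_L$, where $L=-\ln(1-T)$.

*The gap.* For OU noise, Eq. (5) gives $\rho(1)/r=\exp[-\tfrac12\int(L-L_*)S]$. Using $1-e^{-t}\le t$ and $\int L=\int L_*$, we obtain

$$\chi(w-w_*)=2\alpha\Big[1-\frac{\rho(1)}r\Big]\le\alpha\int(L-L_*)S=\int\ell\,(L-L_*)S .$$

For a general spectrum $\alpha=0$, and the last integral vanishes. In both cases,

$$G\le\int\big[T_*-T+\ell\,(L-L_*)\big]S .$$

In the band the bracket equals $\ell(\nu-1-\ln\nu)$ with $\nu=(1-T)/(1-T_*)$, so it is at most $C(T-T_*)^2$.

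Outside the band the integrand equals $(\ell-1)S\,T+\ell S\,(L-T)$. Here $\ell S$ is bounded, $(\ell-1)S\le C\min(1,|x|)$, and $L-T\le CT^2$.

Therefore $G\le CE[T]\le CN^{-6}$, which is the upper bound in Eq. (14).

### D. No chain converges faster

Take any chain of $N$ masses, with or without on-site springs. Its equations are tridiagonal in $(\hat q_1,\dots,\hat q_N,\hat V)$. By Cramer's rule, $\hat V/\hat\xi$ is a constant times $s$, divided by a polynomial of degree $2N+1$. Energy balance gives $T=4\gamma|\hat V/\hat\xi|^2/R_L$, so

$$T=z/Q(z),\qquad\deg Q\le2N+1 .$$

Fix a short closed interval of $z$ that starts at a band edge, extends into the band, and avoids $z=0$. Parametrize it affinely by $t\in[0,1]$, with $t=0$ at the edge. On it $T_*=z\,t\,\psi(t)$, with $\psi$ smooth and positive.

Let $\psi_N$ be a polynomial of degree at most $N$ with $|\psi_N-\psi|\le CN^{-4}$, and put $T_N=z\,t\,\psi_N$. For large $N$ we have $T_N\ge ct$. The polynomial

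$$K(t)=1-t\,\psi_N(t)\,Q(z(t))$$

has degree at most $d=3N+2$. It satisfies $K(0)=1$ and, for $t>0$, $T=T_N/(1-K)$. Wherever $|K|\ge1/2$,

$$|T-T_N|=T_N\frac{|K|}{|1-K|}\ge\frac{T_N}3\ge c\,t .\tag{22}$$

Let $\delta$ be the measure of this set. Remez's inequality [16] states that a real polynomial of degree at most $d$, bounded by $M$ on a subset of $[0,1]$ of measure $1-\delta>0$, is bounded on all of $[0,1]$ by $M\cosh(2d\operatorname{artanh}\sqrt\delta)$. With $M=1/2$ and $K(0)=1$, this yields

$$\delta\ge\tanh^2\frac1{2d}\ge cN^{-2},$$

which also holds if $\delta=1$.

The integral of $t^2$ over a subset of $[0,1]$ of measure $\delta$ is at least $\delta^3/3$. Equation (22) therefore gives $\|T-T_N\|\ge cN^{-3}$ in $L^2[0,1]$. Since $\|T_N-T_*\|\le CN^{-4}$, we also have $\|T-T_*\|\ge cN^{-3}$ for large $N$.

On the chosen interval $S\,|d\omega/dt|$ is bounded below. Equation (17) now gives $G\ge cN^{-6}$, with $c$ independent of the chain. This completes the proof of Result 2.

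### E. Arbitrary spectra and arbitrary networks

We now prove Result 3. The reflection coefficient of the given device is rational and bounded, so it factors as

$$\rho_0(s)=\mathcal O_{L_0}(s)\prod_j\frac{s-s_j}{s+s_j}.\tag{23}$$

Here $s_j$ are its zeros in $\operatorname{Re}s>0$, and $L_0=-\ln(1-T_0)$ is integrable and not identically zero. Expansion at infinity gives

$$\beta'=\frac1{2\pi}\int L_0+\sum_js_j .$$

If $\beta'<\beta$, append the two zeros $(\beta-\beta')/2\pm i\Omega$ to the product. This makes $\beta'=\beta$ and leaves $T_0$ unchanged. The new factor tends pointwise to one as $\Omega\to\infty$, so $w_0$ changes arbitrarily little. We may thus assume $\beta'=\beta$.

Let $D(s)=\prod_j(s-s_j)$, whose modulus is bounded below on the imaginary axis. We claim that $L_0$ is an $L^1$ limit of functions

$$L=\ln\Big[1+\frac1{|D(i\omega)|^2\,\widetilde Q(\omega^2)}\Big],\tag{24}$$

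where $\widetilde Q$ is a polynomial, positive on $[0,\infty)$, and $\deg D+\deg\widetilde Q$ is even.

First approximate $L_0$ in $L^1$ by a continuous $L_1\ge0$ supported in some interval $[0,\omega_1]$. Put $\Phi=|D|^2(e^{L_1}-1)$. By Weierstrass's theorem there is a polynomial $U(\omega^2)$, positive on $[0,\omega_1]$, with $U^{-2}$ uniformly close to $\Phi$ there. Take

$$\widetilde Q=U^2+(\omega/\omega_1)^{2n}.$$

As $n\to\infty$ with the required parity, $1/\widetilde Q$ converges in $L^1$ to $U^{-2}$ restricted to $[0,\omega_1]$. This proves the claim.

We now multiply $\widetilde Q$ by a positive constant so that $\int L=\int L_0$. Such a rescaling changes $L$ in the same direction at every frequency. The $L^1$ norm of the change therefore equals the small change in $\int L$.

Let $H$ be the stable factor of $1+|D|^2\widetilde Q$, and let $F$ be $D$ times the stable factor of $\widetilde Q$. Then $\rho=F/H$ is given by Eq. (23) with $L$ in place of $L_0$. It satisfies the synthesis rule, and so belongs to a chain with $m_1=m$.

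As $L\to L_0$ in $L^1$, the bounded transmissions converge in measure, and $p\to\int T_0S\ge p_0$. By Eq. (5), $\rho\to\rho_0$ at every point of $\operatorname{Re}s>0$. These functions are bounded by one, and Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence their boundary values converge when integrated against any integrable function. Equation (3) then gives $w\to w_0$, which completes the proof.

### F. Comparison with the uniform chain

The bound also quantifies the gain over Ref. [10] under OU noise, for all chain lengths at once.

In terms of the velocities, the bond elongations and $V$, the system (7) has dimension $2N$. Its trace is $-(\beta+\beta_e)$, where $\beta_e=\tau_c/\tau_p$. Thus $\rho=F/H$, with

$$H=s^{2N}+(\beta+\beta_e)s^{2N-1}+\cdots,\qquad F=s^{2N}+(\beta_e-\beta)s^{2N-1}+\cdots .$$

The characteristic polynomial $H$ has its zeros in $\operatorname{Re}s<0$, because the unforced energy cannot grow and $T=\text{const}/|H(i\omega)|^2$ is bounded.

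The function $F(-s)/H(s)=1-2\beta_e/s+\cdots$ has the same modulus as $\rho$ on the imaginary axis. It is admissible with $\beta_e$ in place of $\beta$. Every chain (7) therefore obeys

$$p<p_{\max}\big(\min\{\gamma\tau_c/m,\ \tau_c/\tau_p\}\big).\tag{25}$$

Reference [10] uses $m=\gamma=k_v=\mathcal C=1$ and $\tau_p=2$. Its chains are thus limited to $p_{\max}(\tau_c/2)$ for every $N$. The chains constructed here approach the strictly larger value $p_{\max}(\tau_c)$.

At $\tau_c=1$, Eq. (11) gives $0.580$ and $0.726$ for these two values, a gain of at least 25%. As $\tau_c\to0$, the guaranteed gain tends to a factor of two. As $\tau_c\to\infty$ at fixed $N$, the uniform chain has $p\to T(0)=8/9$, whereas $p_{\max}\to1$.

## IV. Discussion and conclusions

Under OU noise, the optimal performance of a passive linear harvester depends only on $\gamma\tau_c/m$ and is given by Eqs. (9) and (10). The optimal transmission is a truncated parabola along the entire front. Graded chains approach every point of that front, and their parameters follow from Eq. (19) by polynomial factorization and a continued fraction.

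The exponent six comes from the band edge. A chain of $N$ masses resolves the corner of $T_*$ only to a width of order $N^{-2}$, and the cost is the cube of that width.

The exact limit also certifies simple designs. Take $m=\gamma=\tau_c=1$ and a single *unpinned* mass, with $k_v^2/\mathcal C=5$ and $\tau_p=1/3$. Then $T=60/(64+\omega^4)$, and Eq. (3) gives $p=75/104\approx0.721$ and $\eta=75/128$. This is within 1% of the maximum power and exceeds every chain of Ref. [10] at this correlation time. In this example nearly all of the available power comes from removing the on-site spring and matching the transducer. Additional masses close the small remaining gap.

The bounds hold for any transducer, but approaching them requires freedom to choose its constants. For a fixed transducer we have the bound (25) and do not claim that it is attained. As in Ref. [10], the chain is free and its displacement is not limited. The constants in Eq. (14) have not been optimized. Finally, nonlinear and actively controlled devices lie outside the class considered, and we leave open whether an anharmonic chain can cross the front.
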